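# Integral webs and tilting modules for the quantum symplectic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present, by generators and relations over $\mathbb Z[q,q^{-1}]$, a monoidal category whose additive Karoubi envelope is the category of all tilting modules for quantum $Sp_{2n}$, over every field and at every value of $q$. Its morphism spaces have explicit integral bases indexed by pairs of symplectic tableaux. Brundan's category of webs for quantum $GL_n$ is its top layer.

## 1. Introduction

Let $\mathcal A=\mathbb Z[q,q^{-1}]$. Building on [CKM, El], Brundan [Br] presents an $\mathcal A$-linear web category and gives bases of its morphism spaces indexed by pairs of semistandard tableaux. He proves that it describes the polynomial tilting modules for quantum $GL_n$ at every specialization. We extend these results from $GL_n$ to $Sp_{2n}$.

The best previous symplectic results that I know are the following.

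* Kuperberg [Ku] for $n=2$, and Bodish–Elias–Rose–Tatham [BERT] for all $n$, give presentations over $\mathbb C(q)$. Bases and an integral form are announced in [BERT] for a sequel. Their relations have quantum integers in the denominators, and their generating objects, the fundamental Weyl modules, fail to be tilting at some specializations.
* Bodish [Bo] obtains the tilting category for $n=2$ when $q+q^{-1}\ne0$.
* Skew Howe duality for $(Sp_{2n},Sp_{2m})$ is known at $q=1$ in positive characteristic [AR], and over $\mathbb C(q)$ with a coideal subalgebra on one side [ST]. Over $\mathcal A$, Bodish–Tubbenhauer [BT1] prove the case $m=1$ and propose $m>1$ as a problem.

In orthogonal types there are integral or modular results at $q=1$ [BT2, SSW]. The recent type $B$ presentation [BER] is over $\mathbb C(q)$ and leaves the integral form open.

### The category

Write $[r]$ and ${a\brack b}$ for the balanced quantum integers and binomials. Fix $n\geq1$.

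Let $\mathcal W_n$ be the strict $\mathcal A$-linear monoidal category generated by objects $(1),\dots,(2n)$, with $(0)$ denoting the unit object. Its generating morphisms, for $r\ge 1$ and all labels in $[0,2n]$, are
$$E^{(r)}:(k)\to(k+2r),\qquad F^{(r)}:(k)\to(k-2r),\qquad B^{(r)}:(k,l)\to(k+r,l+r),$$
$$R^{(r)}:(k,l)\to(k-r,l+r),\qquad L^{(r)}:(k,l)\to(k+r,l-r).$$
The exponent $(0)$ means an identity. A term with a negative exponent, or with a label outside $[0,2n]$, is zero. A subscript $i$ places a generator on strand $i$, or on strands $i,i+1$. The relations, imposed for all labels in $[0,2n]$, are as follows.

**(W1)** On $(k)$, we have $E^{(a)}E^{(b)}={a+b\brack a}E^{(a+b)}$, the same for $F$, and
$$E^{(a)}F^{(b)}=\sum_{t\ge0}{a-b+k-n\brack t}F^{(b-t)}E^{(a-t)},\qquad F^{(b)}E^{(a)}=\sum_{t\ge0}{b-a+n-k\brack t}E^{(a-t)}F^{(b-t)}.$$

**(W2)** $B^{(a)}$ commutes with $E_1^{(b)}$ and $E_2^{(b)}$. On three strands, $B_1^{(a)}$ commutes with $B_2^{(b)}$.

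**(W3)** With $\gamma_t=\prod_{i=1}^t(1-q^{2i})$,
$$B^{(a)}B^{(b)}=\sum_{t=0}^{\min(a,b)}q^{t(a+b-2t)}\gamma_t{a+b-2t\brack a-t}E_1^{(t)}E_2^{(t)}B^{(a+b-2t)}.$$

**(W4)** On $(k,l)$,
$$B^{(a)}F_1^{(b)}=\sum_{u,t\ge0}(-q)^{-u-t}q^{t(u+t+n-k)-(a-u-t)(b-u-t)}\,F_1^{(b-u-t)}R^{(u)}E_2^{(t)}B^{(a-u-2t)}.$$
We also impose its mirror image, obtained by $1\leftrightarrow2$, $k\leftrightarrow l$, $R\leftrightarrow L$.

**(W5)** $R^{(k)}:(k,0)\to(0,k)$ is the identity of $(k)$.

One should picture $R,L$ as ladder rungs, $B$ as a cup joining two strands, and $E,F$ as multiplication and contraction by the symplectic form. The case $a=b$ of (W4) expresses $R$ and $L$ recursively through $E,F,B$.

### The basis

A *King tableau* [Ki] is a semistandard tableau whose entries in row $i$ are at least $2i-1$. Let $\mathrm{Kg}_N(\kappa)$ be the set of those of shape $\kappa$ with entries at most $N$. For $S\in\mathrm{Kg}_N(\kappa)$, let $c_{jl}$ count the entries $j+1$ in the first $\lceil l/2\rceil$ rows, and form the word
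$$f_S=\big(f_1^{(c_{11})}\big)\big(f_2^{(c_{22})}f_1^{(c_{21})}\big)\cdots\big(f_{N-1}^{(c_{N-1,N-1})}\cdots f_1^{(c_{N-1,1})}\big).$$

Now take $N=2m$. Obtain $\phi_S$ from $f_S$ by substituting $f_{2i-1}^{(r)}\mapsto F_i^{(r)}$ and $f_{2i}^{(r)}\mapsto B_i^{(r)}$, and let $\phi_S^{\rm rev}$ be the reversed word. For $\beta\in\mathbb Z^{2m}$ put $\operatorname{wt}\beta=(\beta_1-\beta_2,\beta_3-\beta_4,\dots)$. Define $\operatorname{wt}S$ by applying this to the content of $S$.

For $n\ge\kappa_1\ge\dots\ge\kappa_m\ge0$ and $S,T\in\mathrm{Kg}_{2m}(\kappa)$, put
$$\theta_\kappa=E^{(\kappa_1)}\otimes\dots\otimes E^{(\kappa_m)}:(n-\kappa_i)_i\to(n+\kappa_i)_i,\qquad C_{S,T}=\phi_S\,\theta_\kappa\,\phi_T^{\rm rev}.$$

### Results

Let $U$ be Lusztig's idempotented $\mathcal A$-form of $U_v(\mathfrak{sp}_{2n})$, where $v=-q$ and the long root has parameter $v^2$. In §3 we construct $U$-modules $W^k$, free over $\mathcal A$, with the characters of $\bigwedge^k\mathbb C^{2n}$.

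**Theorem A.** There is a monoidal functor $\Phi:\mathcal W_n\to U\text{-mod}$ with $\Phi(k)=W^k$, and the following hold.

1. For $\mathbf k,\mathbf l\in[0,2n]^m$, the $C_{S,T}$ with $(\operatorname{wt}S)_i=l_i-n$ and $(\operatorname{wt}T)_i=n-k_i$ form an $\mathcal A$-basis of $\operatorname{Hom}_{\mathcal W_n}(\mathbf k,\mathbf l)$.
2. After base change to any commutative $\mathcal A$-algebra $\Bbbk$, the functor $\Phi$ is full and faithful.
3. If $\Bbbk$ is a field, $\Phi$ induces a monoidal equivalence from the additive Karoubi envelope of $\Bbbk\otimes\mathcal W_n$ to the category of all tilting $U_\Bbbk$-modules.

Let $W=\bigoplus_kW^k$. Define the *ladder algebra* $\mathcal L_m$ to be generated by orthogonal idempotents indexed by $[0,2n]^m$, with sum $1$, and the generators above placed on $m$ strands. Its relations are (W1)–(W4) and the commutation of generators on disjoint strands.

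**Theorem B (Howe duality).** For all $m\ge1$ and all $\Bbbk$, we have $\Bbbk\otimes\mathcal L_m\cong\operatorname{End}_{U_\Bbbk}(W_\Bbbk^{\otimes m})$. Over a field, $U_\Bbbk$ also surjects onto the centralizer of $\mathcal L_m$.

Give the object $\mathbf k$ degree $\sum k_i$. The *top layer* $\overline{\mathcal W}_n$ consists of the degree-preserving morphisms, modulo those factoring through objects of smaller degree.

**Corollary C.** Over any $\Bbbk$, the top layer is monoidally equivalent to the category of tensor products of exterior powers of the natural $U_v(\mathfrak{gl}_n)$-module. Up to conventions, this is Brundan's category $q\text{-}\mathbf{Schur}_n$.

The use of ladders comes from [CKM]. The operator $B^{(1)}$ below is a generator of Letzter's coideal subalgebra of type AII [Le], so over $\mathbb C(q)$ our commuting actions are a version of those in [ST]. Comparing such an algebra with its leading terms is an idea from [Le, BW]. Here it reduces Theorem A to a straightening law in type $A$.

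## 2. Three lemmas in type A

We use the $q$-Vandermonde identity
$${a+b\brack c}=\sum_{i+j=c}q^{aj-bi}{a\brack i}{b\brack j}.$$

Put $\{x,y\}=xy-q^{-1}yx$. In a $\mathbb Q(q)$-algebra, call $(x,y)$ a *Serre pair* if $z=\{x,y\}$ satisfies $xz=qzx$ and $zy=qyz$. These are the Serre relations of type $A_2$. With $x^{(a)}=x^a/[a]!$, they give by induction the standard identity
$$x^{(a)}y^{(b)}=\sum_sq^{-(a-s)(b-s)}y^{(b-s)}z^{(s)}x^{(a-s)}.\tag{1}$$
Taking $a=b$ shows that $z^{(a)}$ is an $\mathcal A$-polynomial in divided powers of $x$ and $y$. From (1), and its image under $x\leftrightarrow y$, $q\leftrightarrow q^{-1}$, we get for a vector $\xi$
$$z^{(a)}\xi=\begin{cases}x^{(a)}y^{(a)}\xi&\text{if }x^{(s)}\xi=0\text{ for all }s>0,\\(-q)^{-a}y^{(a)}x^{(a)}\xi&\text{if }y^{(s)}\xi=0\text{ for all }s>0.\end{cases}\tag{2}$$

Lusztig's automorphisms [Lu, Ch. 37] satisfy $\mathsf T_i(e_j)=\{e_i,e_j\}$ and $\mathsf T_i\mathsf T_j(e_i)=e_j$ for adjacent $i,j$. Applying $\mathsf T_{j+1}\cdots\mathsf T_r$ to $e_1,\dots,e_{r-1}$ gives the following *contraction rule*. If $x_1,\dots,x_r$ satisfy the type $A$ Serre relations, then so does the sequence obtained by replacing $x_j,x_{j+1}$ with $\{x_{j+1},x_j\}$.

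Let $\mathbf f_N$ be Lusztig's $\mathcal A$-form of $U_q^-(\mathfrak{sl}_N)$, generated by the $f_j^{(a)}$ with $1\le j<N$. Its homogeneous components are free, with ranks given by Kostant's partition function. If $x,y$ are the generators of $\mathbf f_3$ in either order, then the $y^{(a)}z^{(b)}x^{(c)}$ form a basis of $\mathbf f_3$.

**Lemma 1.** Let $0\le\ell\le b+1$. The component of $\mathbf f_3$ of degree $t$ in $x$ and $b$ in $y$ is spanned by those $m_c=x^{(t-c)}y^{(b)}x^{(c)}$ for which $c<\ell$ or $c\ge t-b+\ell$.

*Proof.* Put $\pi_s=y^{(b-s)}z^{(s)}x^{(t-s)}$ for $0\le s\le\min(b,t)$. By (1),
$$m_c=\sum_sq^{-(t-c-s)(b-s)}{t-s\brack c}\pi_s.$$
Thus $m_{t-s}$ equals $\pi_s$ plus a combination of earlier $\pi$'s. If $t\le b$, every $c$ is allowed and we are done.

Suppose $D=t-b>0$. The $m_c$ with $c\ge D+\ell$ span the $\pi_s$ with $s\le b-\ell$. For $0\le c,i<\ell$, Vandermonde's identity shows that the coefficient of $\pi_{b-i}$ in $m_c$ is
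$$\sum_jq^{(j-i)(D+i)}{i\brack j}{D\brack c-j}.$$
This $\ell\times\ell$ matrix is a product of two unitriangular matrices. ∎

**Lemma 2.** (a) We have $\mathbf f_N=\sum_{b_1\le\dots\le b_{N-1}}\mathbf f_{N-1}\,f_{N-1}^{(b_{N-1})}\cdots f_1^{(b_1)}$.

(b) Suppose elements $f_j^{(a)}$ of an $\mathcal A$-algebra satisfy $f_j^{(0)}=1$ and $f_j^{(a)}f_j^{(b)}={a+b\brack a}f_j^{(a+b)}$, and commute for nonadjacent indices. Suppose also that for each adjacent pair, taken in some order $(x,y)$, there are elements $z^{(s)}$ satisfying (1). Then these elements define a homomorphism from $\mathbf f_N$.

*Proof.* First let $N=3$ and consider the universal algebra on such elements $x^{(a)},y^{(a)},z^{(a)}$. Adjoin an invertible $K$ whose conjugation action multiplies them by $q^{2a},q^{-a},q^a$ respectively. The quantum Borel algebra of $\mathfrak{sl}_2$, with
$$\Delta x^{(a)}=\sum_sq^{s(a-s)}x^{(s)}K^{a-s}\otimes x^{(a-s)},$$
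acts by the adjoint action.

Compare (1) with the identity $hr=\sum\operatorname{ad}(h_{(1)})(r)\,h_{(2)}$. By induction on $s$ we obtain $\operatorname{ad}(x^{(s)})y^{(b)}=y^{(b-s)}z^{(s)}$, which is zero for $s>b$. This has three consequences.

* We have $\operatorname{ad}(x^{(a)})z^{(b)}=0$ for $a>0$, so $x^{(a)}z^{(b)}=q^{ab}z^{(b)}x^{(a)}$.
* The anti-automorphism exchanging $x$ and $y$ and fixing $z$ then gives $z^{(b)}y^{(a)}=q^{ab}y^{(a)}z^{(b)}$.
* Applying $\operatorname{ad}(x^{(a+b)})$ to $y^{(a)}y^{(b)}$ gives $z^{(a)}z^{(b)}={a+b\brack a}z^{(a+b)}$.

Hence the $y^{(a)}z^{(b)}x^{(c)}$ span, and the universal algebra is $\mathbf f_3$.

For general $N$ we prove (a) in the universal algebra. We use Lemma 1 with $x=f_{j-1}$, $y=f_j$ and $\ell=b+1$.

The sum in (a), taken over all sequences, is a right ideal. Indeed, $f_j^{(b_j)}f_{j-1}^{(b_{j-1})}f_j^{(c)}$ is a combination of words $f_{j-1}^{(*)}f_j^{(*)}f_{j-1}^{(*)}$, and the left factor $f_{j-1}^{(*)}$ commutes out into $\mathbf f_{N-1}$. If $b_{j-1}>b_j$, the same rewriting of $f_j^{(b_j)}f_{j-1}^{(b_{j-1})}$ lowers $b_{j-1}$. This proves (a).

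Regard $b_i-b_{i-1}$ as the multiplicity of the root $\alpha_i+\dots+\alpha_{N-1}$. Iterating (a) then gives, in each degree, a spanning set counted by Kostant's partition function. So the surjection onto $\mathbf f_N$ is an isomorphism. ∎

Grade $\mathbf f_N$ by $\mathbb Z^N$, with $\deg f_j=\epsilon_{j+1}-\epsilon_j$.

**Lemma 3 (straightening).** Let $\kappa$ be a partition with at most $\lceil N/2\rceil$ parts. Let $M=\mathbf f_N\xi$ be a graded module with all degrees in $\mathbb N^N$, where $\deg\xi=(\kappa_1,0,\kappa_2,0,\dots)$. Assume that
$$f_{2i}^{(r)}f_{2i-1}^{(r)}\xi=0\qquad\text{for }2i<N\text{ and }r>\kappa_i-\kappa_{i+1}.$$
Then the $f_S\xi$ with $S\in\mathrm{Kg}_N(\kappa)$ span $M$. The degree of $f_S\xi$ is the content of $S$.

*Proof.* We use induction on $N$, the case $N=1$ being trivial. Put $h=\lfloor N/2\rfloor$. Let $g_i=\{f_{2i},f_{2i-1}\}$ for $2i<N$, and let $g_h=f_{N-1}$ if $N=2h$. By contraction, $g_1,\dots,g_h$ satisfy the Serre relations, so Lemma 1 applies to them. For $i<h$ we have $g_i^{(r)}\in\mathbf f_{N-1}$.

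On vectors whose degree has coordinate $2i$ equal to zero, (2) gives $g_i^{(r)}=f_{2i}^{(r)}f_{2i-1}^{(r)}$ when $2i<N$. Hence $g_i^{(r)}\xi=0$ for $r>\kappa_i-\kappa_{i+1}$. This also holds for $2i=N$, because degrees are nonnegative.

For $b\in\mathbb N^h$ put $b_0=0$, $|b|=\sum b_i$, and
$$\xi_b=g_h^{(b_h)}\cdots g_1^{(b_1)}\xi,\qquad M_{<d}=\sum_{|b|<d}\mathbf f_{N-1}\xi_b.$$
When a monomial from Lemma 2(a) acts nontrivially on $\xi$, nonnegativity forces its exponents of $f_{2i-1}$ and $f_{2i}$ to agree. Therefore $M=\sum_b\mathbf f_{N-1}\xi_b$. We now apply Lemma 1 three times.

(i) *If $b_{i-1}>b_i$, then $\xi_b\in M_{<|b|}$.* This follows exactly as in Lemma 2(a).

(ii) *If $b_i-b_{i-1}>\kappa_i-\kappa_{i+1}$, then $\xi_b=0$.* This is clear for $i=1$. For $i>1$ take $x=g_i$ and $\ell=0$. Then $g_i^{(b_i)}g_{i-1}^{(b_{i-1})}$ is a combination of words ending in $g_i^{(c)}$ with $c\ge b_i-b_{i-1}$. This last factor commutes through to $\xi$ and kills it.

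For the remaining $b$, put $\nu_i=\kappa_i-b_i+b_{i-1}$ for $i\le h$. These $\nu$ are exactly the partitions with at most $h$ parts such that $\kappa/\nu$ is a horizontal strip.

(iii) *If $i<h$ and $r>\nu_i-\nu_{i+1}$, then $g_i^{(r)}\xi_b\in M_{<|b|}$.* Rewrite $g_i^{(r)}g_{i+1}^{(b_{i+1})}g_i^{(b_i)}$ using $x=g_i$ and $\ell=b_i$. The terms with $c<b_i$ give elements of $M_{<|b|}$. The other terms have
$$c\ge r+2b_i-b_{i+1}>\kappa_i-\kappa_{i+1}+b_{i-1},$$
so they vanish by (ii).

Thus the image of $\xi_b$ in $M/M_{<|b|}$ satisfies the hypotheses for $N-1$ and $\nu$. If the entries $N$ of $S$ fill $\kappa/\nu$, then the last bracket of $f_S$ sends $\xi$ to $\xi_b$. Induction on $N$ and on $|b|$ completes the proof. ∎

## 3. The functor

### 3.1. The modules

For all quantum groups we use the coproduct $\Delta e=e\otimes1+K\otimes e$, $\Delta f=f\otimes K^{-1}+1\otimes f$.

Let $\Lambda_N$ be the free $\mathcal A$-module on the $n\times N$ matrices $x$ with entries $0,1$. The algebra $U_q(\mathfrak{sl}_N)$ acts on a single row as follows: $f_j$ moves a $1$ from position $j$ to position $j+1$, $e_j$ moves it back, an impossible move gives zero, and $K_j=q^{x_j-x_{j+1}}$.

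Regard $\Lambda_N$ as (row $n$) $\otimes\dots\otimes$ (row $1$). Then $e_j^{(r)}x$ and $f_j^{(r)}x$ are sums over the $r$-element sets $I$ of rows in which the move is possible. The respective coefficients are
$$\prod_{p\in I,\ p'\notin I,\ p'>p}q^{x_{p'j}-x_{p',j+1}},\qquad\prod_{p\in I,\ p'\notin I,\ p'<p}q^{x_{p',j+1}-x_{p'j}}.\tag{3}$$

In the same way $U_v(\mathfrak{gl}_n)$, with Chevalley generators $X_p^\pm$ for $p<n$, acts on each column and on (column $1$) $\otimes\dots\otimes$ (column $N$). The two actions commute, as in skew Howe duality. The check reduces to $2\times2$ matrices with two ones. Let $d$ and $a$ be the diagonal and antidiagonal matrices. Then $X^\pm$ send a full row to $0$ or $d+v^{-1}a$, which $e,f$ kill because $v=-q$. Likewise $e,f$ send a full column to $0$ or $q^{-1}d+a$, which $X^\pm$ kill.

Put $W=\Lambda_2$, and give $x$ the weight $\sum_p(x_{p1}+x_{p2}-1)\varepsilon_p$. Let $X_n^+$ change row $n$ from $00$ to $11$, let $X_n^-$ do the reverse, and let both act as zero otherwise.

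This makes $W$ a $U$-module. Indeed, each relation involving both of the indices $n-1$ and $n$ shifts some weight coordinate by $\pm3$, so all its terms vanish. The other new relations are immediate.

Let $W^k\subset W$ be spanned by the matrices whose first column sum minus second column sum is $k-n$. It is a submodule, and
$$\sum_k t^k\operatorname{ch}W^k=\prod_p(1+te^{\varepsilon_p})(1+te^{-\varepsilon_p}).$$
We identify $W^0$ with the trivial module by means of its unique matrix, and we identify $W^{\otimes m}$ with $\Lambda_{2m}$.

### 3.2. The operators

In $U_q(\mathfrak{sl}_4)$ put
$$Z=\{e_3,e_2\},\quad Y=\{e_1,Z\},\quad H=-qYK_2^{-1},$$
$$P=\{f_2,f_1\},\quad Q=ZK_1^{-1}K_2^{-1},\quad G=-q^{-1}e_3K_1^{-1}.$$
The element
$$Y=e_1e_3e_2-q^{-1}(e_1e_2e_3+e_3e_2e_1)+q^{-2}e_2e_1e_3$$
is invariant under the diagram automorphism $1\leftrightarrow3$.

Let $E^{(r)},F^{(r)}$ act on $W$ as $e_1^{(r)},f_1^{(r)}$. On $W\otimes W$ set
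$$B^{(r)}=\sum_{i+j=r}q^{ij}f_2^{(i)}H^{(j)},\qquad R^{(r)}=(-q)^r\sum_{i+j=r}q^{ij}P^{(i)}Q^{(j)}.$$
Obtain $L^{(r)}$ from $R^{(r)}$ by $1\leftrightarrow3$. By the remark after (1), these operators preserve the $\mathcal A$-lattice. They shift the labels as required.

**Lemma 4.** The element $H$ commutes with $e_1$ and $e_3$, and $Hf_2=q^2f_2H+(1-q^2)e_1e_3$. The pairs $(H,f_1)$, $(f_2,f_1)$ and $(f_2,Q)$ are Serre pairs, with brackets $Q$, $P$ and $G$ respectively.

*Proof.* The Serre relations and contraction give
$$e_3Z=qZe_3,\qquad e_1Y=qYe_1,\qquad YZ=qZY.$$
The relations $[e_i,f_j]=\delta_{ij}(K_i-K_i^{-1})/(q-q^{-1})$ give $[Z,f_1]=0$ and
$$[Y,f_1]=-ZK_1^{-1},\qquad[Z,f_2]=q^{-1}e_3K_2,\qquad[Y,f_2]=(q^{-1}-q^{-3})e_1e_3K_2.$$
Each assertion follows from these and the symmetry of $Y$ by moving the $K$'s to the right. ∎

### 3.3. The relations hold

**(W1)** consists of the standard relations for $\mathfrak{sl}_2$ [Lu, 23.1.3].

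**(W2).** Its first half follows from Lemma 4. For the second half, let $Y',H'$ be $Y,H$ with all indices raised by $2$. Clearly $f_2$ commutes with $f_4$ and $H'$, and $f_4$ commutes with $H$. The elements $Y,Y'$ commute, being the images of $e_2,e_4$ under $\mathsf T_1\mathsf T_3\mathsf T_5$. Since $K_2^{-1}Y'=qY'K_2^{-1}$ and $K_4^{-1}Y=qYK_4^{-1}$, the elements $H,H'$ commute too.

**(W3).** Lemma 4 and induction give
$$H^{(s)}f_2^{(r)}=\sum_tq^{2(r-t)(s-t)+t(r+s-2t)}\gamma_t\,e_1^{(t)}e_3^{(t)}f_2^{(r-t)}H^{(s-t)}.$$
Substitute this into $B^{(a)}B^{(b)}$. The factor multiplying $\gamma_te_1^{(t)}e_3^{(t)}$ is
$$q^{t(a+b-2t)}\sum_{i+s=a-t,\ r+j=b-t}q^{is+2rs+rj}f_2^{(i)}f_2^{(r)}H^{(s)}H^{(j)}.$$
By Vandermonde's identity the sum equals ${a+b-2t\brack a-t}B^{(a+b-2t)}$.

**(W4).** Apply (1) to $q^{rs}f_2^{(r)}H^{(s)}f_1^{(b)}$ three times, using the pairs $(H,f_1)$, $(f_2,f_1)$, $(f_2,Q)$ in turn. This gives a sum of monomials
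$$f_1^{(\beta)}P^{(i)}Q^{(j)}G^{(t)}f_2^{(\rho)}H^{(\sigma)},$$
where $r=\rho+i+t$, $s=\sigma+j+t$ and $b=\beta+i+j+t$. The coefficient of such a monomial is $q$ raised to
$$rs-\sigma(\beta+i)-(\rho+t)\beta-\rho j\;=\;\rho\sigma+ij+t(\alpha+u+t)-\beta(\alpha+t),$$
where $\alpha=\rho+\sigma$ and $u=i+j$.

Sum over $r+s=a$. The factors $q^{\rho\sigma}$ and $q^{ij}$ assemble $B^{(\alpha)}$ and $(-q)^{-u}R^{(u)}$. On the target of $B^{(\alpha)}$, the element $G^{(t)}$ acts as $(-q)^{-t}q^{-t(k-n+\alpha)}E_2^{(t)}$. Since $\beta=b-u-t$ and $\alpha+t=a-u-t$, this is (W4). The mirror relation follows by $1\leftrightarrow3$.

**(W5).** Record a matrix by the sets of ones in its columns, and write $\Omega=\{1,\dots,n\}$. A basis vector of $W^k\otimes W^0$ is $(C,D,\emptyset,\Omega)$. By column sums, only the term of $R^{(k)}$ with $i=|C|$ and $j=n-|D|$ acts nontrivially on it.

By (2), that term acts as
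$$(-q)^kq^{ij}\cdot(-q)^{-i}f_1^{(i)}f_2^{(i)}\cdot(-q)^{-j}e_2^{(j)}e_3^{(j)}q^{-ij}=f_1^{(i)}f_2^{(i)}e_2^{(j)}e_3^{(j)}.$$
Both $e$-moves must use the rows $\Omega\setminus D$, and their coefficients (3) cancel. Both $f$-moves must use the rows $C$, and their coefficients cancel as well. The result is $(\emptyset,\Omega,C,D)$, as required.

### 3.4. The operators commute with U

It remains to check commutation with $X_n^\pm$, and we may work over $\mathbb Q(q)$. These operators act only on row $n$, which is the first row factor. There they commute with $e_j,f_j,K_j$ for odd $j$. This settles $E$ and $F$. By (W3) and (W4), it now suffices to treat $B=B^{(1)}=f_2+H$.

We have $\{K_1,Z\}=0$ and
$$\Delta Z=Z\otimes1+(1-q^{-2})e_3K_2\otimes e_2+K_2K_3\otimes Z.$$
It follows that
$$\Delta B\in B\otimes K_2^{-1}+\langle e_1,e_3,K_1,K_3\rangle\otimes U_q(\mathfrak{sl}_4).$$
So it suffices to consider a single row. With $z\in\{00,11\}$, the nonzero values of $B$ are
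$$01\otimes z\mapsto z\otimes10,\qquad z\otimes01\mapsto10\otimes z,\qquad01\otimes01\mapsto00\otimes11-q^{-2}\,11\otimes00,$$
$$11\otimes00\mapsto10\otimes10,\qquad00\otimes11\mapsto-q^2\,10\otimes10.$$
For the copy of $U_{q^2}(\mathfrak{sl}_2)$ generated by $X_n^\pm$, the vectors $10,01$ are invariant and $11,00$ span the natural module. The displayed maps are two identity maps and the invariant cup and cap. So $B$ commutes with $X_n^\pm$, and $\Phi$ is constructed.

### 3.5. The modules are tilting

We use the following standard facts, valid for every field $\Bbbk$ and every $v\in\Bbbk^\times$ [Lu, Chs. 27, 29; Do; Pa].

* Finite-dimensional $U_\Bbbk$-modules form a highest weight category, and $\Delta(\lambda),\nabla(\lambda)$ have the Weyl character $\chi_\lambda$.
* Tensor products of tilting modules are tilting.
* A tilting module with character $\sum a_\lambda\chi_\lambda$ has an endomorphism algebra of dimension $\sum a_\lambda^2$.

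Classical skew Howe duality [Ho, Theorem 3.8.9.3] pairs the $Sp_{2m}$-weight $\kappa\subseteq(n^m)$ with the $Sp_{2n}$-weight $\kappa^\dagger=(m-\kappa_n',\dots,m-\kappa_1')$, where $\kappa'$ is the conjugate partition. The irreducible $Sp_{2m}(\mathbb C)$-module of highest weight $\kappa$ has dimension $|\mathrm{Kg}_{2m}(\kappa)|$ by [Ki]. Hence
$$\operatorname{ch}W^{\otimes m}=\sum_{\kappa\subseteq(n^m)}|\mathrm{Kg}_{2m}(\kappa)|\,\chi_{\kappa^\dagger}.\tag{4}$$

**Lemma 5.** Over every field, $W_\Bbbk$ is tilting. Consequently
$$\dim\operatorname{End}_{U_\Bbbk}(W_\Bbbk^{\otimes m})=\sum_{\kappa\subseteq(n^m)}|\mathrm{Kg}_{2m}(\kappa)|^2.$$

*Proof.* Every finite-dimensional module $M$ satisfies
$$\dim M\le\sum_\lambda\dim\operatorname{Hom}(\Delta(\lambda),M)\dim\nabla(\lambda),$$
and equality implies that $M$ has a good filtration. To see this, take a maximal weight $\lambda$ and apply induction to the kernel of $M\to\nabla(\lambda)\otimes M_\lambda$.

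The dominant weights of $W$ are $\omega_i=\varepsilon_1+\dots+\varepsilon_i$ for $0\le i\le n$. A matrix of weight $\omega_i$ has $i$ rows $11$, followed by rows equal to $10$ or $01$. Consider a vector of this weight that is killed by all $X_p^+$. The coefficients of two matrices differing by a swap of adjacent rows $10,01$ are then proportional by a fixed unit. Therefore $\dim\operatorname{Hom}(\Delta(\omega_i),W_\Bbbk)\le n-i+1$.

By (4) with $m=1$, we have $\operatorname{ch}W=\sum_i(n-i+1)\chi_{\omega_i}$. So equality holds above, and $W_\Bbbk$ has a good filtration. The dual argument, using functionals that vanish on the images of the $X_p^-$, gives a Weyl filtration. ∎

## 4. Spanning

Fix $m$, and put $N=2m$ and $\mathcal L=\mathcal L_m$. Write $1_\mu$ for the idempotent with labels $n+\mu_i$. It is zero unless $\mu\in[-n,n]^m$.

For $\mu\in\mathbb Z^m$, let $\mu^+$ be the partition obtained by sorting the $|\mu_i|$. Order partitions lexicographically. Adjoining the same parts to two partitions preserves their order. Moreover,
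$$\text{if }\mu_l=\kappa_l\text{ for all }l<i\text{ and }|\mu_l|>\kappa_i\text{ for some }l\ge i,\text{ then }\mu^+>\kappa.\tag{5}$$
Let $J_{>\kappa}$ and $J_{\ge\kappa}$ be the ideals generated by the $1_\mu$ with $\mu^+>\kappa$ and with $\mu^+\ge\kappa$, respectively.

**Lemma 6.** Modulo $J_{>\kappa}$, the $\phi_S1_\kappa$ span $\mathcal L1_\kappa$, and the $1_{-\kappa}\phi_S^{\rm rev}$ span $1_{-\kappa}\mathcal L$. Here $S$ runs over $\mathrm{Kg}_N(\kappa)$.

*Proof.* Filter $\mathcal L$ by putting $B_i^{(r)},R_i^{(r)},L_i^{(r)}$ in level $r$ and the other generators in level $0$. In $\operatorname{gr}\mathcal L$, only the terms with $t=0$ of (W3) and (W4) survive. They give the divided power rule for $B$, and identity (1) for $(B_i,F_i)$ and $(B_i,F_{i+1})$. By (W2) and Lemma 2(b), there is a homomorphism
$$\mathbf f_N\to\operatorname{gr}\mathcal L,\qquad f_{2i-1}^{(r)}\mapsto F_i^{(r)},\quad f_{2i}^{(r)}\mapsto B_i^{(r)}.$$

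Without raising the level, we can eliminate $R,L$ by (W4), and then move all $E$'s to the right by (W1) and (W2). For $r>0$ we have $E_i^{(r)}1_\kappa\in J_{>\kappa}$. Hence $\operatorname{gr}(\mathcal L1_\kappa/J_{>\kappa}1_\kappa)$ is generated by $1_\kappa$ over $\mathbf f_N$.

It is therefore a quotient of the following graded module $M$. Take the free $\mathbf f_N$-module on a generator $\xi$ of degree $\alpha=(\kappa_1,0,\dots,\kappa_m,0)$. Factor out the submodule generated by all components of degree $\beta$ with $(\operatorname{wt}\beta)^+>\kappa$.

We check the hypotheses of Lemma 3. The relations required of $\xi$ follow from (5). It remains to show that all degrees of $M$ are nonnegative.

Reverse the words in Lemma 2(a), flip the Dynkin diagram, and iterate. This shows that $M$ is spanned by vectors $u_1\cdots u_{N-1}\xi$, where
$$u_j=f_{N-1}^{(b_{j,N-1})}\cdots f_j^{(b_{jj})},\qquad b_{jj}\ge\dots\ge b_{j,N-1}.$$
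The factor $u_j$ lowers coordinate $j$ by $b_{jj}$, lowers no other coordinate, and fixes the earlier ones. So it suffices to show that the vector vanishes if $b_{jj}>\alpha_j$ for some $j$.

Take the largest such $j$, put $i=\lceil j/2\rceil$, and let $\beta$ be the degree of $f_j^{(b_{jj})}u_{j+1}\cdots u_{N-1}\xi$. Then $(\operatorname{wt}\beta)_l=\kappa_l$ for $l<i$.

* If $j=2i$, then $(\operatorname{wt}\beta)_i=\kappa_i+b_{jj}>\kappa_i$.
* If $j=2i-1$, then $u_{j+1}$ is trivial or absent by maximality, so $(\operatorname{wt}\beta)_i=\kappa_i-2b_{jj}<-\kappa_i$.

In both cases (5) shows that the vector vanishes. Lemma 3 now gives the first assertion.

For the second, move the $E$'s to the left and use $1_{-\kappa}E_i^{(r)}\in J_{>\kappa}$ for $r>0$. Reversal of words makes the associated graded right module a left $\mathbf f_N$-module. If a word takes $\xi$ to degree $\beta$, then its reverse, with target $-\kappa$, has source $-\operatorname{wt}\beta$. So this module is a quotient of the same $M$. ∎

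Let $\Lambda[\kappa]\subset W^{\otimes m}$ be the span of the matrices with row sums $\kappa_1',\dots,\kappa_n'$. It is a weight space for $U$, hence an $\mathcal L$-module.

Any $l$ columns of such a matrix contain at most $\kappa_1+\dots+\kappa_l$ ones. It follows that $J_{>\kappa}$ kills $\Lambda[\kappa]$. The space $1_\kappa\Lambda[\kappa]$ is spanned by a single matrix $w_\kappa$, whose ones occupy rows $1,\dots,\kappa_i$ of column $2i-1$ for each $i$. The space $1_{-\kappa}\Lambda[\kappa]$ is spanned by the analogous matrix supported in the even columns, and $\theta_\kappa$ sends that matrix to $w_\kappa$.

**Proposition 7.** The $C_{S,T}$ span $\mathcal L$.

*Proof.* We claim that $1_\mu\in\mathcal L1_\kappa\mathcal L+J_{>\kappa}$ whenever $\mu^+=\kappa$.

If $\mu_i=-d<0$, then (W1) gives $1_\mu\equiv F_i^{(d)}E_i^{(d)}1_\mu$ modulo $J_{>\kappa}$. The right side factors through the weight with $\mu_i$ replaced by $d$. So we may assume that $\mu$ has nonnegative entries, and it remains to sort them.

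First let $m=2$ and $d=\kappa_1-\kappa_2$. Exactly one $S\in\mathrm{Kg}_4(\kappa)$ has $\operatorname{wt}S=\kappa$, and for it $\phi_S=1$. By Lemma 6,
$$L^{(d)}R^{(d)}1_\kappa\equiv c\,1_\kappa\pmod{J_{>\kappa}}$$
for some $c\in\mathcal A$. We evaluate this on $w_\kappa$.

On matrices whose even columns are empty, (2) shows that $R^{(d)}$ and $L^{(d)}$ act, up to units, as $f_2^{(d)}f_1^{(d)}$ and $e_1^{(d)}e_2^{(d)}$. These move the ones in rows $\kappa_2+1,\dots,\kappa_1$ from column $1$ to column $3$ and back, with unit coefficients. So $c$ is a unit.

The mirror automorphism of $\mathcal L_2$ now gives $1_{(\kappa_2,\kappa_1)}\equiv c^{-1}R^{(d)}1_\kappa L^{(d)}$. For general $m$, place this congruence on strands $i,i+1$ whenever $\mu_i<\mu_{i+1}$. The error terms lie in $J_{>\mu^+}$. This proves the claim.

By (W1), we also have $1_\kappa\equiv\theta_\kappa\prod_iF_i^{(\kappa_i)}1_\kappa$. Hence $J_{\ge\kappa}=\mathcal L\theta_\kappa\mathcal L+J_{>\kappa}$. Now apply Lemma 6 and descending induction on $\kappa$. ∎

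## 5. Linear independence

In this section $\Bbbk$ is a field. The *height* of a matrix $x$ is $\sum_{p,j}j\,x_{pj}$. The next argument is modelled on the triangularity of monomials in [LT].

**Lemma 8.** Let $\tilde f_j^{(r)}$ be operators on $\Bbbk\otimes\Lambda_N$. Suppose that $\tilde f_j^{(r)}x$ is a combination, with nonzero coefficients, of all matrices obtained by moving $r$ ones from column $j$ to column $j+1$, plus terms of smaller height than these. Then the vectors $\tilde f_Sw_\kappa$, for $S\in\mathrm{Kg}_N(\kappa)$, are linearly independent.

*Proof.* By taking components of top height, we may discard the terms of smaller height. Put $s_j(x)=\sum_pp\,x_{pj}$, and compare matrices lexicographically by $(s_N,\dots,s_1)$. Let $x_S$ be the matrix with a $1$ in position $(p,j)$ exactly when column $p$ of $S$ contains $j$.

We show by induction on $N$, even or odd, that $\tilde f_Sw_\kappa$ is a nonzero multiple of $x_S$ plus strictly smaller terms. This suffices, since the $x_S$ are distinct.

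Use the notation $h,b,\nu$ from Lemma 3. The last bracket of $\tilde f_S$ acts in $h$ steps. Step $i$ moves the ones in a set $A_i$ of $b_i$ rows from column $2i-1$ to column $\min(2i+1,N)$. The possible choices are exactly
$$A_i\subseteq A_{i-1}\cup(\kappa_{i+1},\kappa_i],\qquad A_0=\emptyset.$$
All elements of $A_{i-1}$ exceed $\kappa_i$, and $b_i\geq b_{i-1}$. So, by induction on $i$, the sum of the elements of $A_i$ is maximized only by the choices $A_l=A_{l-1}\cup(\nu_l,\kappa_l]$ for $l\le i$.

The unique resulting term with maximal $s_N$ therefore agrees with $x_S$ in column $N$, and with $w_\nu$ in the other columns. The remaining brackets do not change column $N$, so the induction hypothesis applies. ∎

**Proposition 9.** The $C_{S,T}$ act linearly independently on $W_\Bbbk^{\otimes m}$.

*Proof.* Given a relation, take the least shape $\kappa$ occurring in it and restrict to $\Lambda[\kappa]$. Larger shapes act as zero there. The map $\theta_\kappa$ is an isomorphism from the line $1_{-\kappa}\Lambda[\kappa]$ to the line $1_\kappa\Lambda[\kappa]$. So it suffices to prove that the vectors $\phi_Sw_\kappa$ are independent, and that the functionals $1_{-\kappa}\phi_T^{\rm rev}$ on $\Lambda[\kappa]$ are independent.

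The operator $f_j$ raises height by $1$, and $H$ lowers it by $3$. By (3), the operators $F_i^{(r)},B_i^{(r)}$ therefore satisfy the hypothesis of Lemma 8. This handles the vectors.

For the functionals, let $x^c$ be obtained from $x$ by exchanging $0$ and $1$. The complements of the matrices in $\Lambda[\kappa]$ span the opposite weight space $\Lambda[\kappa]^c$. The Weyl group of type $C_n$ contains $-1$, so Lusztig's braid operators for $U$ [Lu, §5.2] give an isomorphism of $\mathcal L$-modules $\Lambda[\kappa]\cong\Lambda[\kappa]^c$. We may thus work on $\Lambda[\kappa]^c$.

Take the matrices to be orthonormal. For an operator $\psi$ define $\psi^\star$ by $\langle\psi^\star x,y\rangle=\langle\psi y^c,x^c\rangle$. The map $\star$ reverses products and preserves the hypothesis of Lemma 8. Hence the vectors $(\phi_T^{\rm rev})^\star w_\kappa$ are independent. Equivalently, the functionals $\langle\phi_T^{\rm rev}(\cdot),w_\kappa^c\rangle$ on $\Lambda[\kappa]^c$ are independent. ∎

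## 6. Proofs of the main results

**Proof of Theorem B.** By Proposition 9 and Lemma 5, the $C_{S,T}$ give a basis of $\operatorname{End}_{U_\Bbbk}(W_\Bbbk^{\otimes m})$ over every field.

For an arbitrary $\Bbbk$, this endomorphism algebra is $\ker(\Bbbk\otimes\partial)$. Here $\partial$ is the map of finite free $\mathcal A$-modules that takes commutators with the finitely many generators of $U$ acting nontrivially. The rank of $\partial$ is the same over every residue field of the domain $\mathcal A$, so its cokernel is projective. Hence $\ker\partial$ is projective and commutes with base change.

The $C_{S,T}$ form a basis of $\ker\partial$ modulo every maximal ideal, so they form a basis of $\ker\partial$. They span $\mathcal L_m$ by Proposition 7. This proves the isomorphism.

Now let $\Bbbk$ be a field. For a dominant weight $\lambda$ with $\lambda_1\le m$, the tilting module $W^{\lambda_1'}\otimes\dots\otimes W^{\lambda_m'}$ has highest weight $\lambda$. So it has the indecomposable tilting module $T(\lambda)$ as a summand. Thus $W_\Bbbk^{\otimes m}$ is a full tilting module for the quasi-hereditary quotient of $U_\Bbbk$ attached to the saturated set $\{\lambda:\lambda_1\le m\}$ [Do]. Full tilting modules have the double centralizer property [Ri]. ∎

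**Proof of Theorem A.** For $\mathbf k,\mathbf l\in[0,2n]^m$, the composite
$$1_{\mathbf l-n}\,\mathcal L_m\,1_{\mathbf k-n}\longrightarrow\operatorname{Hom}_{\mathcal W_n}(\mathbf k,\mathbf l)\xrightarrow{\ \Phi\ }\operatorname{Hom}_U(\Phi\mathbf k,\Phi\mathbf l)\tag{6}$$
is bijective by Theorem B. So $\Phi$ is full.

By §3.3, the element $R_i^{(k)}:(\dots,k,0,\dots)\to(\dots,0,k,\dots)$ acts as an isomorphism. By Theorem B it has an inverse in $\mathcal L_m$. By (W5), both it and its inverse map to identities in $\mathcal W_n$.

Any morphism of $\mathcal W_n$ is a finite combination of composites of generators tensored with identities. Pad all of these with zero labels to a common length $m$. Wherever two consecutive factors have their zeros in different places, insert the elements just described. This lifts the morphism to $\mathcal L_m$, so (6) shows that $\Phi$ is faithful.

It follows that both maps in (6) are bijective for every $m$, which proves part 1. Part 2 follows from the base change statement in Theorem B.

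Over a field, all tensor products of the $W^k$ are tilting by Lemma 5. We saw above that every $T(\lambda)$ is a summand of one of them. This proves part 3. ∎

**Proof of Corollary C.** A matrix $(C,D)$ in $W^k$ has a weight with coordinate sum $k-2(n-|D|)$. This is at most $k$, with equality exactly when the second column is full. Those matrices span the $U_v(\mathfrak{gl}_n)$-module $\bigwedge^kV$, where $V$ is the natural module.

Restricting to the weights whose coordinate sum equals the degree therefore defines a monoidal functor on $\overline{\mathcal W}_n$, with $(k)\mapsto\bigwedge^kV$.

The braid operator for $e_1,f_1$ gives $W^k\cong W^{2n-k}$. By Theorem A, the objects $(k)$ with $k>n$ are therefore zero in the top layer. So let $\mathbf k,\mathbf l\in[0,n]^m$ both have degree $d$.

A basis element $C_{S,T}:\mathbf k\to\mathbf l$ of shape $\kappa$ factors through an object of degree $mn-|\kappa|$. The conditions on $\operatorname{wt}S$ and $\operatorname{wt}T$ give $mn-|\kappa|\le d$. Equality holds exactly when $S$ has only even entries and $T$ has only odd entries.

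So the morphism space of the top layer is spanned by elements indexed by pairs of ordinary semistandard tableaux of a common shape with $\kappa_1\le n$, and with contents $(n-l_i)_i$ and $(n-k_i)_i$. For these shapes, the weight of $\Lambda[\kappa]^c$ has coordinate sum $d$. The proof of Proposition 9 thus shows that these elements remain independent after restriction, over every field.

The modules $\bigwedge^kV$ are tilting, and $(\bigwedge^kV)^*\otimes\det\cong\bigwedge^{n-k}V$. By Pieri's rule, the number of our pairs of tableaux is therefore the dimension of the corresponding space of $\mathfrak{gl}_n$-homomorphisms, over every field. The base change argument in the proof of Theorem B now gives full faithfulness over every $\Bbbk$. ∎
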